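\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\En}{{\cal E}}
\newcommand{\Af}{{\cal A}}
\newcommand{\J}{{\sf J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\sem}{\setminus}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Exact Exponents of LERW Started\\ from Defect Lines and Junctions}
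\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute all arm exponents and the winding variance of planar LERW started from the center of a medium whose conductivity and stream function depend on the angle. They vary continuously with the medium. In particular, changing the steps of simple random walk on a single line turns the escape exponent $3/4$ into $1-\nu+\nu^2$, and the winding variance $2\log N$ into $2\sin^2(\pi\nu)\log N$, for an explicit $\nu\in(0,1/2]$.
\end{abstract}

\section{Introduction}
The starting point of this paper is \cite{Zhan}, where Zhan constructed the scaling limit of planar LERW (loop-erased random walk) started from an interior point. He proved that, in every finitely connected domain, this limit is locally absolutely continuous w.r.t.\ whole-plane SLE$_2$, and he observed that some other natural curves started from an interior point are not. For LERW the SLE$_2$ description is robust: it holds on $\Z^2$ (\cite{LSW}), and on planar graphs whose random walk converges to Brownian motion (\cite{YY}). Two numbers summarize it near the starting point. On $\Z^2$, an independent walk avoids the LERW up to distance $N$ with probability $N^{-3/4+o(1)}$ (\cite{K1,Mas}), and the winding angle of the LERW has variance $(2+o(1))\log N$ (\cite{K2,Sch}).

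We show that both numbers move continuously when the medium has a scale invariant singularity at the starting point, and we compute them exactly. Here is the simplest case. Consider the walk on $\Z^2$ that is simple random walk off the horizontal axis, and has positive step probabilities $p_\uparrow,p_\downarrow,p_\rightarrow,p_\leftarrow$ on the axis. Define $T\in(0,1]$ and $\nu\in(0,1/2]$ by
\begin{equation}
T=\sin^2(\pi\nu)=\frac{4p_\uparrow p_\downarrow}{(p_\uparrow+p_\downarrow)^2+(p_\rightarrow-p_\leftarrow)^2}.\label{T}
\end{equation}
Run the walk from the origin to distance $N$ and erase its loops. We prove that an independent walk from a neighbor of the origin avoids this path up to distance $N$ with probability
\begin{equation}
N^{-(1-\nu+\nu^2)+o(1)},\label{intro-es}
\end{equation}
and that the winding angle of the path is asymptotically Gaussian with variance
\begin{equation}
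(2T+o(1))\log N.\label{intro-wind}
\end{equation}
The exponent for $n$ disjoint branches of the spanning tree is $n^2/4-\nu(1-\nu)$ when $n$ is even, but keeps its usual value $(n^2-1)/4$ when $n$ is odd. So these are not the exponents of SLE$_2$ on a cone, which would all be multiplied by one factor.

Our main results, Theorems \ref{arms} and \ref{winding}, treat every uniformly elliptic medium whose conductivity and stream function are, on large scales, piecewise continuous functions of the angle. The walk need not be reversible. All the exponents are expressed through the monodromy of one $2\times2$ linear differential equation on the circle. For instance, at the corner of a checkerboard the escape exponent takes every value in $(0,3/4]$.

\vskip 3mm

Continuously varying exponents at a defect line are classical for the planar Ising model (\cite{Bar,OA}; see \cite{IPT} for star-like defects). We know of no earlier result or prediction of this kind for LERW. The closest work concerns the homogeneous lattice. Kenyon found the exponent $3/4$, the crossing exponents and the winding variance in \cite{K1,K2}. Lawler \cite{Law} and Bene\v s, Lawler and Viklund \cite{BLV} obtained sharp one-point estimates by combining Fomin's identity \cite{Fom} with the measure of loops of odd winding number. Versions of Fomin's identity for $n$ branches in an annulus are studied in \cite{AO,BLLP}. We take the algebraic part of our argument from these papers.

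Their analytic part relies on conformal invariance and on explicit properties of simple random walk, which are not available here. We replace these by three arguments. The growth of multivalued harmonic functions is found from a three annulus lemma in the style of Simon \cite{Sim}. The measure of winding loops is computed by cutting each loop at first passage times and using Floquet theory. The central limit theorem comes from total positivity, which shows that the winding number is a sum of independent Bernoulli variables.

Our estimates are at the level of exponents. We do not obtain constant prefactors, and we do not construct the scaling limit of the curve.

\vskip 3mm

Section \ref{prelim} defines the media and collects the identities and estimates that we need. In Section \ref{main} we state the two main theorems and derive them from two propositions, which are proved in Sections \ref{growth} and \ref{loops}. The last section works out the defect line and the checkerboard. For the background on LERW and loop measures we refer to \cite{LawLim}.

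\section{Preliminary}\label{prelim}
\subsection{Some notation}
We work on the lattice $\LL=\Z^2+x_0\subset\C$, where $x_0=(1+i)/2$. Edges and faces are identified with their centers, so $0$ is a face and $x_0$ is one of its corners. Let $B_r=\{x\in\LL:|x|<r\}$. A domain is a finite set $D\subset\LL$ such that $D$ and $\LL\sem D$ are connected. Its boundary edges are the directed edges from $D$ to $\LL\sem D$, listed counterclockwise. For a lattice path $\gamma$, let $\chi(\gamma)$ be its net number of counterclockwise crossings of the positive real axis.

\begin{Definition}
A medium is a family of rates $c(x,y)\in[\Lambda^{-1},\Lambda]$ on the directed edges of $\LL$ with the following two properties.

(i) There is a bounded function $H$ on the faces such that $c(x,y)-c(y,x)=H(f)-H(f')$, where $f$ and $f'$ lie to the left and to the right of the edge from $x$ to $y$.

(ii) Let $s(xy)=(c(x,y)+c(y,x))/2$. There are bounded, piecewise continuous, $2\pi$-periodic functions $\sigma\ge\Lambda^{-1}$ and $\mu$ such that, as $R\to\infty$,
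$$\sum_{|e|<R}|s(e)-\sigma(\arg e)|+\sum_{0<|f|<R}|H(f)-\mu(\arg f)|=o(R^2).$$
\end{Definition}

Fix a medium. The walk steps from $x$ to $y$ with probability proportional to $c(x,y)$. A function $u$ is harmonic at $x$ if $Lu(x):=\sum_yc(x,y)(u(y)-u(x))=0$.

For $1\le q\le\infty$, let $\LL_q$ be the $q$-fold cover of $\LL$ branched at the face $0$, with the lifted rates. Let $\til A$ be the preimage of $A\subset\LL$. We identify the vertices of $\LL$ with those of the sheet $0<\arg x<2\pi$. For $z\ne0$, a complex function on $\LL_\infty$ is $z$-harmonic in $A$ if it is harmonic on $\til A$ and is multiplied by $z$ under one counterclockwise turn. When $z^q=1$ we regard it as a function on $\LL_q$.

Constants $C,c>0$ may depend on the medium and on fixed parameters such as $n,q,r,\eps$, but not on the large scales $N$ and $R$.

\subsection{Spanning trees and determinants}
A spanning tree of a domain $D$ is a choice of one outgoing edge at every vertex of $D$ that creates no cycle. Its probability is proportional to the product of its rates. The branch of $x$ is the path that follows these edges from $x$ until it leaves $D$. For $X=\{x_1,\dots,x_n\}$, let $A(X)$ be the event that no two branches of $X$ share a vertex of $D$. By Wilson's algorithm \cite{Wil}, the branch of $x$ is the LERW from $x$, and $\PP[A(\{x,x'\})]$ is the probability that an independent walk from $x'$ leaves $D$ without hitting it.

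Let $\Delta^z$ be the matrix on $D$ with diagonal entries $\sum_yc(x,y)$ and off-diagonal entries $-c(x,y)z^{\chi(xy)}$. Let $Z^z(A)$ be its principal minor on $A\subset D$. For a path $\gamma$, let $w^z(\gamma)$ be $z^{\chi(\gamma)}$ times the product of its rates. If $Z^z(D)\ne0$ and $b$ is a boundary edge that starts at $y$, let $h^z(x,b)=(\Delta^z)^{-1}(x,y)w^z(b)$. Then
\begin{equation}
u=\sum_bh^z(\cdot,b)g(b)\label{ext}
\end{equation}
is the $z$-harmonic function in $D$ with boundary values $g$. If $|z|=1$, then $h^z(x,b)=\EE^x[z^\chi;\mbox{exit through }b]$, so $|u|\le\max|g|$.

By the matrix-tree theorem, the probability that the branches of $X$ are given disjoint paths $\gamma_1,\dots,\gamma_n$, with union $\gamma$, is
\begin{equation}
\frac{Z^1(D\sem\gamma)}{Z^1(D)}\prod_iw^1(\gamma_i).\label{tree}
\end{equation}
We use Fomin's identity (\cite{Fom}, \cite[Chapter 9]{LawLim}) in the form
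\begin{equation}
Z^z(D)\det[h^z(x_i,b_j)]=\sum_\pi\sgn(\pi)\sum_\gamma Z^z(D\sem\gamma)\prod_iw^z(\gamma_i).\label{fomin}
\end{equation}
Here $\pi$ is a permutation, and the inner sum is over disjoint simple paths $\gamma_i$ that start at $x_i$ and leave $D$ through $b_{\pi(i)}$. The identity is algebraic in the weights, so it holds for complex $z$. With $z=1$, both formulas also hold on finite subsets of $\LL_q$.

Give a rooted loop of length $l$ the mass $1/l$ times the product of its transition probabilities. Let $m_k(A)$ be the mass of the loops in $A$ with $\chi=k$. Expanding the logarithm of the determinant gives
\begin{equation}
Z^z(A)/Z^1(A)=\exp\Big(\sum_{k\ne0}(1-z^k)m_k(A)\Big),\qquad|z|=1.\label{loopdet}
\end{equation}

Let
$$F^z(X)=\sum_{b_1<\dots<b_n}|\det[h^z(x_i,b_j)]|,\qquad V^z(X)=\sup|\det[u_k(x_i)]|,$$
where the supremum is over $u_1,\dots,u_n$ of the form (\ref{ext}) with $|g|\le1$. Then
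\begin{equation}
F^z(X)\le V^z(X)\le n!\,F^z(X),\qquad z=\pm1.\label{FV}
\end{equation}
The second inequality follows from the Cauchy--Binet formula. For the first, the vectors $(u(x_i))_i$ with real $|g|\le1$ fill a zonotope of volume $2^nF^z(X)$. If this volume is positive, choose $n$ of the vectors with maximal determinant. By Cramer's rule every other one is a combination of these with coefficients in $[-1,1]$, so the volume is at most $2^nV^z(X)$.

Let $X_n$ consist of the first $n$ terms of the sequence $\frac{-1-i}2,\frac{-1+i}2,\frac{1-i}2,\frac{1+i}2,\frac{3-i}2,\frac{3+i}2,\dots$. In the next two lemmas, $D$ is a domain containing a sufficiently large fixed disc about $0$.

\begin{Lemma}\label{ident}
(i) For $z=\pm1$ and every $X$ there is $c>0$, independent of $D$, such that
$$\PP[A(X)]\ge c\,F^z(X)Z^z(D)/Z^1(D).$$
If $X=X_n$ and $z=(-1)^{n-1}$, equality holds with $c=1$.

(ii) For the spanning tree of $\til D\subset\LL_q$, $q<\infty$, we have $\PP[A(X)]\ge F^1(X)$. Equality holds if $q$ is odd and $X$ is the set of the $q$ lifts of $x_0$.
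\end{Lemma}
{\bf Proof.} Fix a lattice path $K$ from $x_0$ to $x_1$. A loop in $D\sem\gamma$ with $\chi\ne0$ must meet $K$. The mass of such loops is at most $\sum_{y\in K\sem\{x_1\}}\log G(y,y)<\infty$, where $G$ is the Green function of the walk killed at $x_1$. So $Z^z(D\sem\gamma)\le CZ^1(D\sem\gamma)$ by (\ref{loopdet}). Both inequalities now follow from (\ref{tree}) and (\ref{fomin}).

In the two cases of equality, join the points of $X$ to $0$ by straight segments. These segments cross only edges with both ends in $X$. So every disjoint family $\gamma$ extends to $n$ arcs from $0$ to the boundary that meet only at $0$. No loop in $D\sem\gamma$ meets these arcs, hence $Z^z(D\sem\gamma)=Z^1(D\sem\gamma)$.

Number the lifts to $\LL_\infty$ of the $x_i$, and those of the $b_j$, counterclockwise by $\Z$. There is an integer $k$ such that the family joins the $i$-th point to the $(i+k)$-th edge for all $i$. Then $\sgn(\pi)=(-1)^{k(n-1)}$, and in case (i) the number $\sum_i\chi(\gamma_i)-k$ does not depend on the family. Thus all terms on the right of (\ref{fomin}) have the same sign. Summing over the $b_j$ gives equality. $\Box$

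\vskip 3mm

We call a finite set of vertices free if there are disjoint infinite simple paths started from all its points. The set $X_n$ is free, and so is the set of lifts of $x_0$ in $\LL_q$.

\begin{Lemma}\label{surgery}
Let $q<\infty$, and let $X,X'\subset\LL_q$ have $n$ points each. If $X$ is free, then the spanning tree of $\til D$ satisfies $\PP[A(X')]\le C\,\PP[A(X)]$, with $C$ independent of $D$.
\end{Lemma}
{\bf Proof.} Choose $n$ disjoint circuits that surround $X\cup X'$, and $n$ disjoint finite paths from $X$, each of which meets all the circuits. Let $B$ be a finite set that contains them all. Given a tree in $A(X')$, form a directed graph $\Gamma$ from all edges that leave a vertex of $B$, together with the tree edges. Let all boundary edges end at one sink.

A set of fewer than $n$ vertices misses one of the paths, one of the circuits, and one of the branches of $X'$. So it does not separate $X$ from the sink in $\Gamma$. By Menger's theorem, $\Gamma$ contains $n$ directed paths from $X$ that meet only at the sink. Every vertex can reach the sink in $\Gamma$, so these paths extend to a spanning tree inside $\Gamma$. The new tree belongs to $A(X)$, and differs from the old one only at vertices of $B$. This map is at most $4^{|B|}$ to one, and changes weights by a factor at most $\Lambda^{2|B|}$. $\Box$

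\subsection{The angular equation}\label{angular}
Let $\J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By a solution we mean a weak $H^1_{\rm loc}$ solution, possibly complex valued, of
\begin{equation}
{\rm div}\big((\sigma I+\mu\J)\nabla U\big)=0\label{pde}
\end{equation}
on an open subset of the universal cover of $\C\sem\{0\}$. The equation keeps its form in the coordinates $(t,\theta)$, where $x=e^{t+i\theta}$. It says that locally there is a conjugate function $U^c$ with $\nabla U^c=\J(\sigma I+\mu\J)\nabla U$. For $Y=(U,U^c)^{\sf T}$, a direct computation turns this relation into
\begin{equation}
\partial_\theta Y=\J S\,\partial_tY,\qquad S(\theta)=\frac1\sigma\begin{pmatrix}\sigma^2+\mu^2&\mu\\ \mu&1\end{pmatrix},\label{system}
\end{equation}
and gives $\sigma|\nabla U|^2=(\partial_tY)^*S\,\partial_tY$. The matrix $S$ is positive definite with determinant $1$. The function $Y=e^{\lambda t}y(\theta)$ solves (\ref{system}) if and only if
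\begin{equation}
y'=\lambda\J Sy.\label{ode}
\end{equation}
Let $M(\lambda)$ be the monodromy matrix of (\ref{ode}) over $[0,2\pi]$. It has determinant $1$. Let
$$\Phi(\lambda)=\tfrac12\tr M(\lambda).$$

For $|z|=1$, the operator $y\mapsto(\J S)^{-1}y'$ with the condition $y(2\pi)=zy(0)$ is self-adjoint in $L^2(S\,d\theta)$ and has compact resolvent. Its eigenvalues are the roots of $\Phi(\lambda)=\Ree z$. List the positive ones with multiplicity as $\lambda_1(z)\le\lambda_2(z)\le\cdots$. For $z=1$ we instead put $\lambda_1(1)=0$ and begin the list of positive eigenvalues at $\lambda_2(1)$.

If $\lambda_j=\lambda_j(z)>0$, let $U_j$ be the first component of $e^{\lambda_jt}y_j(\theta)$, where the $y_j$ are orthonormal eigenfunctions. Let $\En(U;r)$ be the integral of $\sigma|\nabla U|^2$ over $\{|x|<r,\ 0<\theta<2\pi\}$.

\begin{Lemma}\label{modes}
Let $U$ be a solution on $\{|x|<a\}$ with $U(t,\theta+2\pi)=zU(t,\theta)$ and $\En(U;a)<\infty$. Up to an additive constant when $z=1$, we have $U=\sum_{\lambda_j>0}a_jU_j$. The terms are orthogonal for every $\En(\cdot;r)$, and
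$$\En(U;r)=\tfrac12\sum_j\lambda_j|a_j|^2r^{2\lambda_j},\qquad r\le a.$$
\end{Lemma}
{\bf Proof.} The function $U^c(t,\theta+2\pi)-zU^c(t,\theta)$ is constant. If $z\ne1$, we make it vanish by adding a constant to $U^c$. If $z=1$, it vanishes because the energy is finite. Expand $Y(t,\cdot)$ in all the eigenfunctions. By (\ref{system}), the coefficient that belongs to an eigenvalue $\lambda$ is a multiple of $e^{\lambda t}$. Parseval's identity gives the energy, and its finiteness excludes $\lambda<0$. $\Box$

\begin{Lemma}\label{floquet}
For real $\tau\ne0$, the eigenvalues of $M(i\tau)$ are $\rho(\tau)$ and $1/\rho(\tau)$, with $|\rho(\tau)|\le e^{-2\pi|\tau|}$. The first components of the corresponding solutions of (\ref{ode}) never vanish.
\end{Lemma}
{\bf Proof.} Let $y\ne0$ solve (\ref{ode}) with $\lambda=i\tau$ and $y(\theta+2\pi)=\varrho y(\theta)$. The real function $w=iy^*\J y$ satisfies $w'=2\tau y^*Sy$, and $|w|\le y^*Sy$ because $\det S=1$. Since $w$ is strictly monotone and $w(\theta+2\pi)=|\varrho|^2w(\theta)$, it has no zero. So neither component of $y$ vanishes. Moreover $(\log|w|)'$ has a constant sign and modulus at least $2|\tau|$, so $|\log|\varrho||\ge2\pi|\tau|$. $\Box$

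\vskip 3mm

We put $\rho(0)=1$, which makes $\rho$ continuous on $\R$.

\subsection{Some estimates}
The energy of a lattice function in a set is the sum of $s(e)|\nabla_eu|^2$ over the edges of that set. If $u$ is $z$-harmonic and $z^q=1$, let $\En(u;r)$ be $1/q$ times its energy in $\til B_r\subset\LL_q$.

For a face $f$ with corners $x_1,x_2,\dots$ in counterclockwise order, let
$$J_f(u,\phi)=\tfrac12\sum_i\big(u(x_i)\phi(x_{i+1})-u(x_{i+1})\phi(x_i)\big).$$
For finitely supported $\phi$, summation by parts gives
\begin{equation}
\Af(u,\phi):=-\sum_x\phi(x)Lu(x)=\sum_es(e)\nabla_eu\nabla_e\phi+\sum_fH(f)J_f(u,\phi).\label{form}
\end{equation}
On $\LL_\infty$ we use this only away from the face $0$. The form $J_f$ is antisymmetric, and $|J_f(u,\phi)|\le C|\nabla u|_f|\nabla\phi|_f$, where $|\nabla u|_f$ is the oscillation of $u$ on $f$. On a square face, $J_f$ is the integral of the Jacobian of the bilinear interpolations of $u$ and $\phi$.

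In the next lemma a disc is either $\til B_R\subset\LL_q$ with $q<\infty$, or a lift of a lattice disc that does not contain $0$.

\begin{Lemma}\label{est}
Let $u$ be harmonic in a disc of radius $R$, and let $\delta\le1/8$.

(i) If $|u|\le1$, its energy in the concentric disc of radius $R/2$ is at most $C$.

(ii) If its energy is at most $1$, its oscillation in the concentric disc of radius $\delta R$ is at most $C/\sqrt{\log(1/\delta)}$.

(iii) If $u\ge0$, then $\max u\le\exp\big(C/\sqrt{\log(1/\delta)}\big)\min u$ on the latter disc.
\end{Lemma}
{\bf Proof.} We may assume that $u$ is real and $R$ is large.

(i) Let $\phi\ge0$ be supported in the disc, and let $\phi_f$ be its maximum on $f$. On $f$, the function $\phi^2u$ differs from $\phi_f^2u$ by at most $2\phi_f|\nabla\phi|_f$. So $\Af(u,\phi^2u)=0$ gives $\sum\phi_f^2|\nabla u|_f^2\le C\sum\phi_f|\nabla\phi|_f|\nabla u|_f$. Hence
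\begin{equation}
\sum_f\phi_f^2|\nabla u|_f^2\le C\sum_f|\nabla\phi|_f^2.\label{cacc}
\end{equation}
Now take a cutoff with gradient $O(1/R)$.

(ii) Call the oscillation $\omega$. By the maximum principle, the concentric square circuit of half side $k\in(\delta R,R/2)$ has oscillation at least $\omega$, and so has energy at least $c\omega^2/k$. Sum over $k$.

(iii) We may assume $u>0$. Let $v=\log u$. Its increments $d=v(y)-v(x)$ inside the disc are bounded, because the rates are. The equation $Lu=0$ reads $-Lv(x)=\sum_yc(x,y)(e^d-1-d)$, and $e^d-1-d\ge cd^2$. Multiply by $\phi^2$ and sum. Since $\Af(v,\phi^2)\le C\sum\phi_f|\nabla\phi|_f|\nabla v|_f$, we obtain (\ref{cacc}) for $v$. The function $v$ obeys the maximum and minimum principles, so the proof of (ii) applies to it. $\Box$

\vskip 3mm

In the following lemma $R_k\to\infty$, and the functions $u_k(R_k\cdot)$ are interpolated bilinearly.

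\begin{Lemma}\label{conv}
(i) Suppose that on each compact subset of an open set $\Omega$, the $u_k(R_k\cdot)$ are uniformly bounded and eventually harmonic. Then a subsequence converges to a solution $U$, locally uniformly and weakly in $H^1_{\rm loc}$, and the energy measures converge vaguely to $\sigma|\nabla U|^2dx$.

(ii) Let $z$ be a root of unity. Suppose $u_k$ is $z$-harmonic in $B_{aR_k}$ and $\En(u_k;aR_k)\le C_0$. Then (i) applies on $\{|x|<a\}$, after subtracting constants if $z=1$. The limit satisfies $\En(U;a)\le C_0$, and $\En(u_k;bR_k)\to\En(U;b)$ for $b<a$.

(iii) In (i), let $\Omega$ be a half plane in the coordinates $(t,\theta)$, and let the $u_k$ be bounded by one constant there. Suppose that, locally near $\partial\Omega$, the function $u_k(R_k\cdot)$ is harmonic on the inner side of a lattice boundary that converges to $\partial\Omega$, and equals a fixed locally Lipschitz function $G$ at all other vertices. Then the whole sequence converges to the unique bounded solution in $\Omega$ with trace $G$.
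\end{Lemma}
{\bf Proof.} (i) We may take $u_k$ real. Compactness follows from Lemma \ref{est}. The coefficients in (\ref{form}) are bounded and converge in measure, so $U$ is a solution. For a smooth test function $\phi$, expand $0=\Af(u_k,\phi u_k)$ by the product rule, whose error is $O(1/R_k)$. One term is the integral of $\phi$ against the energy measure. The other is linear in $\nabla u_k$, and converges to $\int U(\sigma I+\mu\J)\nabla U\cdot\nabla\phi=-\int\phi\sigma|\nabla U|^2$.

(ii) Lemma \ref{est} (ii), applied along a chain of discs, bounds the oscillation of $u_k$ on $\til B_{bR_k}$. For $z\ne1$ this also bounds $|u_k|$. By Lemma \ref{est} (i) and (ii), $\En(u_k;\delta R_k)\le C/\log(1/\delta)$ for small $\delta$, so no energy concentrates at $0$.

(iii) Let $v_k=u_k-G(\cdot/R_k)$. It vanishes wherever $u_k$ is not harmonic, so $\Af(u_k,\phi^2v_k)=0$ also for cutoffs that meet $\partial\Omega$. As in (\ref{cacc}), the energy of $v_k$ is then locally bounded across $\partial\Omega$. So every limit has trace $G$. The difference $W$ of two bounded solutions with this trace satisfies $\int\phi^2|\nabla W|^2\le C\int|\nabla\phi|^2$. Logarithmic cutoffs in the $(t,\theta)$ plane make the right side arbitrarily small, so $W=0$. $\Box$

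\section{The Exponents}\label{main}
\subsection{Statements}
For $|z|=1$, define
\begin{equation}
E(z)=\frac1{2\pi}\int_{-\infty}^\infty\log\left|\frac{\Phi(i\tau)-\Ree z}{\Phi(i\tau)-1}\right|d\tau.\label{E}
\end{equation}
The integral converges by Lemma \ref{floquet}, because $2\Phi(i\tau)=\rho+1/\rho$. Note that $E(1)=0$.

\begin{Theorem}\label{arms}
Let $X\subset\LL$ be a free set of $n$ vertices, and let $a\ge1$. Put $z=(-1)^{n-1}$ and
$$\eta_n=\lambda_1(z)+\dots+\lambda_n(z)-E(z).$$
Then $\PP[A(X)]=N^{-\eta_n+o(1)}$ as $N\to\infty$, uniformly over domains with $B_N\subset D\subset B_{aN}$. In particular, $\eta_2$ is the escape exponent of the LERW.
\end{Theorem}

\begin{Theorem}\label{winding}
Let $\Theta_N$ be the total change of argument along the LERW from $x_0$ to the complement of $B_N$. Then the limit
$$\kappa=\lim_{q\to\infty,\ q\ {\rm odd}}2q^2\big(\lambda_1(e^{2\pi i/q})-E(e^{2\pi i/q})\big)$$
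exists, and $\Var\Theta_N=(\kappa+o(1))\log N$. If $\kappa>0$, then $(\Theta_N-\EE\Theta_N)/\sqrt{\kappa\log N}$ converges in law to a standard Gaussian variable.
\end{Theorem}

Both theorems rest on the next two propositions. Their proofs are in Sections \ref{growth} and \ref{loops}.

\begin{Proposition}\label{P1}
Let $z$ be a root of unity, $n\ge1$, $\eps>0$, and $\Sigma=\lambda_1(z)+\dots+\lambda_n(z)$. Call a function admissible if it is $z$-harmonic in $B_R$ and bounded by $1$ on $B_{R+1}$.

(i) For every $r$ there is $C$ such that $|\det[u_k(x_i)]|\le CR^{-\Sigma+\eps}$ for all $R\ge r$, all admissible $u_1,\dots,u_n$, and all $x_1,\dots,x_n\in B_r$.

(ii) There are $r,c>0$ such that, for all large $R$, some admissible $u_1,\dots,u_n$ and some $x_1,\dots,x_n\in B_r$ satisfy $|\det[u_k(x_i)]|\ge cR^{-\Sigma-\eps}$.
\end{Proposition}

\begin{Proposition}\label{P2}
If $|z|=1$, then $|Z^z(D)|/Z^1(D)=N^{E(z)+o(1)}$, uniformly over $B_N\subset D\subset B_{aN}$.
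\end{Proposition}

\subsection{Disjoint branches}
{\bf Proof of Theorem \ref{arms}.} By Lemma \ref{surgery} we may take $X=X_n$. Lemma \ref{ident} (i) and (\ref{FV}) give
$$\PP[A(X_n)]\le V^z(X_n)Z^z(D)/Z^1(D).$$
By Proposition \ref{P1} (i) with $R=N-1$ and Proposition \ref{P2}, this is at most $N^{-\eta_n+o(1)}$.

For the lower bound, apply Proposition \ref{P1} (ii) with $R=aN$, and let $X'\subset B_r$ be the set of points that it provides. Its functions are of the form (\ref{ext}) with $|g|\le1$, so $V^z(X')\ge cN^{-\Sigma-\eps}$. There are finitely many possible $X'$. Hence Lemmas \ref{surgery} and \ref{ident} (i), (\ref{FV}) and Proposition \ref{P2} give
$$\PP[A(X_n)]\ge c\,\PP[A(X')]\ge c\,V^z(X')Z^z(D)/Z^1(D)\ge N^{-\eta_n-\eps+o(1)}.\quad\Box$$

\subsection{Winding}
In this subsection $D=B_N$. Let $\gamma$ be the branch of $x_0$, and let $W=\chi(\gamma)$. Then $|\Theta_N-2\pi W|\le2\pi$. No cycle in $D\sem\gamma$ winds around $0$, so (\ref{tree}) and (\ref{fomin}) give
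\begin{equation}
\EE z^W=\frac{Z^z(D)}{Z^1(D)}\sum_bh^z(x_0,b)\qquad\mbox{whenever }Z^z(D)\ne0.\label{gen}
\end{equation}

We will use a theorem of Gantmacher and Krein (\cite{GK}; see also \cite{Karp}). Suppose a real matrix with $K$ rows has rank $K$, and all its $K\times K$ minors are nonnegative. Then every nonzero vector in its kernel has at least $K$ sign changes, once its zero entries are given suitable signs.

\begin{Lemma}\label{nonzero}
Let $z=|z|e^{i\beta}\ne0$ with $0<|\beta|<\pi$.

(i) We have $Z^z(D)\ne0$.

(ii) Let $g\not\equiv0$ be a function on the boundary edges, extended to their lifts with the factor $z$ per turn. Suppose that the argument of its successive nonzero values has total variation less than $\pi$ per turn. Then $\sum_bh^z(x_0,b)g(b)\ne0$.
\end{Lemma}
{\bf Proof.} Here $N$ is fixed. Let $D_K$ be the part of $\til D\subset\LL_\infty$ with $0<\arg x<2\pi K$. It is a planar graph in a topological disc. Its boundary edges are lifts of boundary edges of $D$, together with at most $2N+2$ lateral edges that cross the two end rays.

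(i) Suppose $u\not\equiv0$ is $z$-harmonic in $D$ and vanishes outside $D$. Let $y\in D$ have maximal imaginary part among the vertices where $u\ne0$. Then $u$ is not harmonic at $y+i$, so $y+i\notin D$. The values of $v=\Ree(u/u(y))$ at the successive lifts of $y$ are $|z|^k\cos k\beta$, and they change sign infinitely often.

By the maximum principle, every component of $\{v>0\}$ or $\{v<0\}$ in $D_K$ contains an end of a lateral edge. So there are at most $2N+2$ components. The lifts of $y$ lie in order along the boundary of the disc, where two disjoint connected sets cannot interlace. A sequence of $m$ symbols without the pattern $abab$ changes value fewer than $2m$ times. So the number of sign changes is bounded independently of $K$, a contradiction.

(ii) Let $u$ be given by (\ref{ext}), and suppose $u(x_0)=0$. Then $u$ vanishes at the $K$ lifts of $x_0$ in $D_K$. Consider the matrix of exit probabilities of $D_K$ from these $K$ points. Keep only the columns of the lateral edges and of the lifts of the support of $g$, in their order along the boundary.

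The $K$ points lie on the face $0$, so disjoint paths from them must preserve the order. By (\ref{fomin}), all maximal minors are nonnegative. The minor formed by the $K$ lifts of one edge is positive, since there is a path within each sheet. For every $\varphi$, the boundary values of $\Ree(e^{i\varphi}u)$ form a vector in the kernel.

Let $\omega<\pi$ be the variation per turn. For uniformly distributed $\varphi$, the non-lateral entries of this vector are a.s.\ nonzero, and their mean number of sign changes is at most $K\omega/\pi$. For a suitable $\varphi$, the theorem of Gantmacher and Krein thus gives $K\le K\omega/\pi+2N+2$. This is false for large $K$. $\Box$

\begin{Lemma}\label{char}
If $q\ge3$ is odd and $z=e^{2\pi i/q}$, then $|\EE z^W|=N^{E(z)-\lambda_1(z)+o(1)}$.
\end{Lemma}
{\bf Proof.} For $\zeta^q=1$, let $a(\zeta)=\sum_b|h^\zeta(x_0,b)|$. Proposition \ref{P1} (i) with $n=1$ gives
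\begin{equation}
a(\zeta)\le N^{-\lambda_1(\zeta)+o(1)}.\label{aup}
\end{equation}
To prove equality, we use the spanning tree of $\til D\subset\LL_q$. Let $X$ be the set of lifts of $x_0$. A harmonic function in $\til D$ with boundary values bounded by $1$ is a sum over $\zeta$ of $\zeta$-harmonic functions with the same bound. Taking the Fourier transform on $X$, we get $V^1(X)\le C\prod_\zeta a(\zeta)$. By Lemma \ref{ident} (ii) and (\ref{FV}), the same bound holds for $\PP[A(X)]$.

By Proposition \ref{P1} (ii), for each $\zeta$ there is an admissible $\zeta$-harmonic $u_\zeta$ with $\max_{B_r}|u_\zeta|\ge cN^{-\lambda_1(\zeta)-\eps}$. These $q$ functions are orthogonal in $\ell^2(\til B_r)$. By the Cauchy--Binet formula, some $q$-point set $X'\subset\til B_r$ has $V^1(X')\ge c\prod_\zeta N^{-\lambda_1(\zeta)-\eps}$. So Lemmas \ref{surgery} and \ref{ident} (ii) and (\ref{FV}) give
$$\prod_\zeta a(\zeta)\ge c\,\PP[A(X)]\ge c\,\PP[A(X')]\ge c\prod_\zeta N^{-\lambda_1(\zeta)-\eps}.$$
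Thus (\ref{aup}) is an equality for every $\zeta$.

It remains to exclude cancellation in (\ref{gen}). Let $\beta=2\pi/q$. By Lemma \ref{nonzero} (ii), no nontrivial nonnegative combination of the numbers $h^z(x_0,b)$ vanishes. So they span a sector of some opening $\psi<\pi$. If $\psi>0$, the two extreme ones satisfy $h^z(x_0,b)+te^{i(\pi-\psi)}h^z(x_0,b')=0$ for some $t>0$. The corresponding $g$ has variation at most $\beta+2(\pi-\psi)$ per turn, so this number is at least $\pi$. Hence $\psi\le(\pi+\beta)/2\le5\pi/6$, and $|\sum_bh^z(x_0,b)|\ge\cos(5\pi/12)\,a(z)$. Now apply (\ref{gen}) and Proposition \ref{P2}. $\Box$

\vskip 3mm

\no{\bf Proof of Theorem \ref{winding}.} The Laurent polynomial $\EE z^W$ is positive for $z>0$. By (\ref{gen}) and Lemma \ref{nonzero} with $g\equiv1$, it has no nonreal zero. So $W$ has the law of a constant plus a sum of independent Bernoulli variables, with parameters $p_j$ say. For $\alpha=\sin^2(\pi/q)$,
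$$|\EE e^{2\pi iW/q}|^2=\prod_j\big(1-4p_j(1-p_j)\alpha\big).$$
For $0\le x\le1$ we have $x\alpha\le-\log(1-x\alpha)\le-x\log(1-\alpha)$. Hence
$$2\alpha\Var W\le-\log|\EE e^{2\pi iW/q}|\le-2\log(1-\alpha)\Var W.$$
Divide by $\log N$, let $N\to\infty$ using Lemma \ref{char}, and then let $q\to\infty$. Since $\alpha\sim-\log(1-\alpha)\sim\pi^2/q^2$, the limit $\kappa$ exists and $4\pi^2\Var W/\log N\to\kappa$. If $\kappa>0$, the variance diverges and Lindeberg's theorem applies. $\Box$

\section{Growth of Harmonic Functions}\label{growth}
Fix a root of unity $z$, and write $\lambda_j=\lambda_j(z)$.

\begin{Lemma}\label{three}
Let $\lambda>0$ differ from all $\lambda_j$. There is $r_0$ such that, if $r\ge r_0$ and $u$ is $z$-harmonic in $B_{4r}$, then
$$\En(u;2r)\ge4^\lambda\En(u;r)\quad\mbox{implies}\quad\En(u;4r)\ge4^\lambda\En(u;2r).$$
\end{Lemma}
{\bf Proof.} Suppose there are counterexamples with $r\to\infty$. Normalize them by $\En(u;2r)=1$. Lemma \ref{conv} (ii) gives a solution $U$ with $\En(U;2)=1$, $\En(U;1)\le4^{-\lambda}$ and $\En(U;4)\le4^\lambda$. So
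$$4^\lambda\En(U;1)+4^{-\lambda}\En(U;4)\le2\En(U;2).$$
This contradicts Lemma \ref{modes}, because $4^{\lambda-\lambda_j}+4^{\lambda_j-\lambda}>2$ for every $j$. $\Box$

\vskip 3mm

\no{\bf Proof of Proposition \ref{P1}.} It suffices to prove both parts with $n\eps$ in place of $\eps$.

(i) We may take $r$ large. If $\lambda_i>0$, let $\ell_i(u)$ be the inner product of the interpolated function $u(r\cdot)$ with $U_i$ for the form $\En(\cdot;1)$, with the face $0$ omitted. If $z=1$, let $\ell_1(u)=u(x_0)$. We claim that, for $j\le n$ and admissible $u$,
\begin{equation}
\ell_1(u)=\dots=\ell_{j-1}(u)=0\quad\mbox{implies}\quad\max_{B_r}|u|\le CR^{-\lambda_j+\eps}.\label{flag}
\end{equation}

This is trivial if $\lambda_j=0$. Otherwise choose a positive $\lambda\in(\lambda_j-\eps,\lambda_j)$ that is not an eigenvalue. For large $r$, the hypothesis of (\ref{flag}) forces $\En(u;2r)\ge4^\lambda\En(u;r)$. Indeed, normalized counterexamples with $r\to\infty$ would give a solution with $\En(U;1)=1$, $\En(U;2)\le4^\lambda$, and $a_i=0$ for $i<j$, contrary to Lemma \ref{modes}. Lemma \ref{three} carries the inequality to all larger dyadic multiples of $r$ up to $R/2$. With Lemma \ref{est} (i), we get $\En(u;r)\le CR^{-2\lambda}$. Since $z\ne1$ or $u(x_0)=0$, we have $\max_{B_r}|u|^2\le C\En(u;r)$. This proves (\ref{flag}).

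Gaussian elimination with the largest pivot replaces $u_1,\dots,u_n$ by functions $u_1',\dots,u_n'$ that are bounded by $2^n$ and satisfy $\ell_i(u_j')=0$ for $i<j$. The determinant changes at most by a sign. Apply (\ref{flag}) to each $2^{-n}u_j'$.

\vskip 2mm

(ii) If $\lambda_j>0$, let $u_j$ be $z$-harmonic in $B_R$ and equal to $U_j(\cdot/R)$ outside. If $z=1$, let $u_1=1$, and subtract $u_j(x_0)$ from each of the other $u_j$. These functions are admissible after division by a constant. By Lemma \ref{conv}, their Gram matrices for $\En(\cdot;R/4)$ and $\En(\cdot;R/2)$ converge to those of the $U_j$, which are diagonal.

Fix $j\le n$ and $\lambda\in(\lambda_j,\lambda_j+\eps)$ that is not an eigenvalue. For large $R$, every nonconstant $u=\sum_{i\le j}a_iu_i$ then satisfies
$$c\sum_{i\le j,\ \lambda_i>0}|a_i|^2\le\En(u;R/2)<4^\lambda\En(u;R/4).$$
By Lemma \ref{three}, the strict inequality passes to all smaller dyadic scales down to $r_0$. Take $r=2r_0$, with $r_0$ valid for all $j\le n$. Since $u(x_0)=a_1$ when $z=1$, we obtain
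$$\sum_{x\in B_r}|u(x)|^2\ge cR^{-2\lambda}\sum_{i\le j}|a_i|^2\qquad\mbox{for all }a_1,\dots,a_j.$$
So the $j$-th singular value of the matrix $[u_k(x)]_{x\in B_r,\,k\le n}$ is at least $cR^{-\lambda_j-\eps}$. By the Cauchy--Binet formula, one of its $n\times n$ minors has modulus at least $cR^{-\Sigma-n\eps}$. $\Box$

\section{Winding Loops}\label{loops}
\subsection{A fixed winding number}
Consider the ray $I=\{x\in\LL:\Imm x=1/2,\ \Ree x>0\}$, and let $I_k$, $k\in\Z$, be its successive lifts. Each $I_k$ separates $\LL_\infty$. For $A\subset\LL$ and $x,y\in I\cap A$, let $Q_A(x,y)$ be the probability that the lifted walk, started from $x\in I_0$, first hits $I_1$ above $y$ and does so before leaving $\til A$. Then $Q_A^k$ describes the first visit to $I_k$. For finite $A$ we have
\begin{equation}
m_k(A)=\frac1k\tr Q_A^k,\qquad k\ge1.\label{trace}
\end{equation}
To see this, extend a loop with $\chi=k$ periodically and lift it. The resulting doubly infinite path has a first visit to every $I_j$, and exactly $k$ of these times lie in each period. The trace is the total probability of the loops that are rooted at such a time. Averaging over the position of the root gives (\ref{trace}).

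Negative winding numbers are treated in the same way, with $I_{-1}$ in place of $I_1$. For $k\ge1$, let
$$d_k(t)=\frac1{2\pi}\int_{-\infty}^\infty e^{-i\tau t}\rho(\tau)^k\,d\tau.$$
By Lemma \ref{floquet}, $d_k$ is continuous and $|d_k|\le1/(2\pi^2k)$.

\begin{Lemma}\label{hit}
Let $k\ne0$, and start the walk at $x\in I_0$. Let $\xi$ be its first point on $I_k$, if it gets there before leaving $\til B_N$; we allow $N=\infty$. As $|x|\to\infty$ and $N/|x|\to\infty$, the law of $\log(|\xi|/|x|)$ converges to a probability law with density $d_{|k|}$.
\end{Lemma}
{\bf Proof.} Let $k>0$ and $R=|x|$. Regard $\EE[e^{i\tau\log(|\xi|/R)};\ \xi\mbox{ exists}]$ as a function of the starting point. By Lemma \ref{conv} (iii), after scaling by $R$ it converges to the bounded solution in $\{\theta<2\pi k\}$ with trace $e^{i\tau t}$.

For $\tau=0$ this solution is $1$. For $\tau\ne0$ it is $e^{i\tau t}f(\theta)/f(2\pi k)$, where $f$ is the first component of the solution in Lemma \ref{floquet} that satisfies $y(\theta-2\pi)=\rho y(\theta)$. Its value at $t=\theta=0$ is $\rho(\tau)^k$. Now apply L\'evy's continuity theorem. For $k<0$, the solution with $y(\theta+2\pi)=\rho y(\theta)$ gives $\rho(\tau)^{|k|}$. $\Box$

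\begin{Lemma}\label{fixed}
For $k\ne0$, we have $m_k(B_N)/\log N\to d_{|k|}(0)/|k|$.
\end{Lemma}
{\bf Proof.} Let $k>0$; the other case is the same. Fix a small $\delta>0$, and divide $I$ into the blocks $P_j=\{y:j\delta\le\log|y|<(j+1)\delta\}$. For large $j$, let $x_j$ be the first point of $P_j$.

Let $A=\LL$, or let $A=B_N$ and $|x_j|\le N/\log N$. As a function of the starting point, $Q_A^k(\cdot,y)$ is nonnegative and harmonic in the disc of radius $|x_j|/2$ about $x_j$. By Lemma \ref{est} (iii),
$$\sum_{y\in P_j}Q_A^k(y,y)=e^{O(1/\sqrt{\log(1/\delta)})}\sum_{y\in P_j}Q_A^k(x_j,y).$$
By Lemma \ref{hit}, the last sum tends to $\int_0^\delta d_k$ as $j$ and $N$ tend to infinity.

For an upper bound on $\tr Q_{B_N}^k$, use $Q_{B_N}\le Q_\LL$ on all blocks that meet $B_N$. For a lower bound, keep only the blocks with $|x_j|\le N/\log N$. In both cases there are $(1+o(1))\delta^{-1}\log N$ blocks. Let $N\to\infty$ and then $\delta\to0$, and use (\ref{trace}). $\Box$

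\subsection{Large winding numbers}
\begin{Lemma}\label{tail}
We have $\displaystyle\lim_{K\to\infty}\limsup_{N\to\infty}\frac1{\log N}\sum_{|k|>K}m_k(B_N)=0$.
\end{Lemma}
{\bf Proof.} Let $m(R,K)$ be the mass of the loops with $|\chi|>K$ that lie in $B_{2R}$ but not in $B_R$. It is finite. By summing over dyadic $R$, it suffices to show that $\limsup_{R\to\infty}m(R,K)\to0$ as $K\to\infty$. Fix a large $a$, and let $r=R/a$.

First consider the loops that meet $B_r$. Let $g(x)$ be the probability of hitting $B_r$ from $x$ before leaving $B_{2R}$, and let $p$ be the maximum of $g$ outside $B_R$. Let $\phi$ be the logarithmic cutoff that equals $1$ on $B_r$ and $0$ outside $B_{2R}$. Since $\Af(g,g)=\Af(g,\phi)$, the energy of $g$ is at most $C$ times that of $\phi$, hence at most $C/\log a$.

By the Cauchy--Schwarz inequality, the total variation of $g$ is at most $C/\sqrt{\log a}$ along some square circuit about $0$ with half side in $[R/4,R/2]$, and also along some row with $|\Imm x|\le R/4$. The row meets the circuit, and $g$ vanishes far out on the row. So the maximum principle gives $p\le C/\sqrt{\log a}$.

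For $y\in B_r$, let ${\cal K}(x,y)$ be the probability that the walk from $x$ leaves $B_R$, and then first returns to $B_r$ at $y$ without leaving $B_{2R}$. Its row sums are at most $p$. It is harmonic in $x\in B_R$, so ${\cal K}(x,y)\le C{\cal K}(x_0,y)$ for $x\in B_r$, by Lemma \ref{est} (iii). Hence $\tr{\cal K}^l\le Cp^l$, with $C$ independent of $a$. Rooting the loops at these returns, as in (\ref{trace}), we see that their mass is
$$\sum_{l\ge1}\frac1l\tr{\cal K}^l\le C/\sqrt{\log a}.$$

Next consider the loops in $A=B_{2R}\sem B_r$. By Lemma \ref{hit}, the row sums of $Q_A^k$ are at most $2\log(2a)\sup d_k+o(1)$ as $R\to\infty$. So there is $k_0=k_0(a)$ such that, for large $R$, the row sums of $Q_A^{k_0}$ are at most $1/2$. Fix $x_*\in I\cap A$. Lemma \ref{est} (iii), applied along a chain of discs, gives $Q_A(x,y)\le C(a)Q_\LL(x_*,y)$. Therefore
$$\tr Q_A^k\le C(a)\sum_yQ_\LL(x_*,y)\sum_xQ_A^{k-1}(y,x)\le C(a)2^{-\lfloor(k-1)/k_0\rfloor}.$$
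The same bound holds for clockwise loops. Let $K\to\infty$ and then $a\to\infty$. $\Box$

\vskip 3mm

\no{\bf Proof of Proposition \ref{P2}.} By (\ref{loopdet}), $\log(|Z^z(D)|/Z^1(D))=\sum_k(1-\Ree z^k)m_k(D)$. This increases with $D$, so we may take $D=B_N$. By Lemmas \ref{fixed} and \ref{tail}, its ratio to $\log N$ converges to
$$\sum_{k\ge1}\frac{2-z^k-z^{-k}}k\,d_k(0)=\frac1{2\pi}\int_{-\infty}^\infty\log\left|\frac{(1-z\rho)(1-\rho/z)}{(1-\rho)^2}\right|d\tau.$$
Lemma \ref{floquet} justifies the exchange of sum and integral. Since $\rho+1/\rho=2\Phi(i\tau)$, the right side is $E(z)$. $\Box$

\section{Explicit Examples}
\subsection{A defect line}
Place the line of the introduction on the row $\Imm x=1/2$ of $\LL$. Give the rate $p_\uparrow$ to all edges above it and $p_\downarrow$ to all edges below it, in both directions. Along the line use the rates $p_\rightarrow$ and $p_\leftarrow$. This produces the required walk. It is a medium with $(\sigma,\mu)=(p_\uparrow,p_\rightarrow-p_\leftarrow)$ on $(0,\pi)$, and $(\sigma,\mu)=(p_\downarrow,0)$ on $(\pi,2\pi)$.

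\begin{Theorem}\label{line}
With $T$ and $\nu$ as in (\ref{T}), we have $\kappa=2T$ and
$$\eta_n=\frac{n^2}4-\nu(1-\nu)\quad\mbox{for even }n,\qquad\eta_n=\frac{n^2-1}4\quad\mbox{for odd }n.$$
In particular, (\ref{intro-es}) and (\ref{intro-wind}) hold.
\end{Theorem}
{\bf Proof.} Let $S_1$ and $S_2$ be the two values of $S$. Since $(\J S_j)^2=-I$, a sector of angle $\theta$ contributes the factor $\cos(\lambda\theta)I+\sin(\lambda\theta)\J S_j$ to $M(\lambda)$. Also $\frac12\tr(\J S_2\J S_1)=-\frac12\tr(S_2^{-1}S_1)=1-2/T$. So
\begin{equation}
\Phi(\lambda)=1-\frac2T\sin^2(\pi\lambda).\label{Phi}
\end{equation}
We need the formula
\begin{equation}
\frac1{2\pi}\int_{-\infty}^\infty\log\Big(1+\frac{\sin^2\pi x}{\sinh^2\pi\tau}\Big)d\tau=x(1-x),\qquad0\le x\le1/2.\label{integral}
\end{equation}
Both sides vanish at $x=0$. Their derivatives agree because $\int_\R\sin\beta\,(\cosh t-\cos\beta)^{-1}dt=2(\pi-\beta)$ for $0<\beta\le\pi$.

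For $0\le\alpha\le1/2$, define $\nu(\alpha)\in[0,1/2]$ by $\sin\pi\nu(\alpha)=\sqrt T\sin\pi\alpha$. Thus $\nu=\nu(1/2)$. For $z=e^{2\pi i\alpha}$, (\ref{Phi}) and (\ref{integral}) give
$$\lambda_1(z)=\nu(\alpha),\qquad E(z)=\nu(\alpha)(1-\nu(\alpha)).$$
So $\lambda_1(z)-E(z)=\nu(\alpha)^2\sim T\alpha^2$ as $\alpha\to0$, and $\kappa=2T$.

For $z=1$, we have $M(k)=I$ at the integers, so the $\lambda_j$ are $0,1,1,2,2,\dots$. For $z=-1$, they are $k+\nu$ and $k+1-\nu$, $k\ge0$. If $T<1$ these eigenvalues are simple, because $M=-I$ would force $\Phi'=0$. If $T=1$, then $M=-I$ there and they are double. Summing them gives $\eta_n$. $\Box$

\vskip 3mm

In the reversible case the escape exponent also measures how often the LERW uses the line.

\begin{Corollary}
Suppose $p_\rightarrow=p_\leftarrow$. Choose a boundary edge of $B_N$ with weight equal to its rate, run the walk from its inner end until it leaves $B_N$, and condition on a visit to $B_{N/2}$. The loop erasure of this walk uses on average $N^{\nu(1-\nu)+o(1)}$ edges of the line in $B_{N/2}$.
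\end{Corollary}
{\bf Proof.} The total weight of the walks that visit $B_{N/2}$ is the effective conductance between $B_{N/2}$ and $\LL\sem B_N$, which is of order $1$. By (\ref{tree}) and reversibility, the weight of those whose loop erasure uses the edge $xx'$ is $2s(xx')\PP[A(\{x,x'\})]$. The medium is invariant under horizontal translations. So Theorem \ref{arms} shows that this is $N^{-\eta_2+o(1)}$, uniformly over the edges in question. Their number is of order $N$. $\Box$

\vskip 3mm

Thus every jump of the conductance lowers the exponent $1/4$ of the homogeneous lattice.

\subsection{Other kinds of junctions}
\begin{Theorem}
Give the conductance $a$ to the edges in the first and third quadrants, and $b\ne a$ to all other edges. Let $T=4ab/(a+b)^2$, and define $\nu,\nu'\in(0,1/2)$ by $\sin^2\pi\nu=T$ and $\sin^2\pi\nu'=T/2$. Then
$$\eta_2=4\nu'^2+2\nu(1-\nu),\qquad\kappa=T+\frac\pi2(1-2\nu)\tan\pi\nu.$$
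\end{Theorem}
{\bf Proof.} As in (\ref{Phi}), half the trace of the monodromy over $[0,\pi]$ is $\Phi_0(\lambda)=1-\frac2T\sin^2(\pi\lambda/2)$. Hence $\Phi=2\Phi_0^2-1$, and
$$\Phi-\cos2\pi\alpha=2(\Phi_0-\cos\pi\alpha)(\Phi_0+\cos\pi\alpha).$$
Define $\nu(\cdot)$ as in the proof of Theorem \ref{line}, and let $\nu_1=\nu(\alpha/2)$, $\nu_2=\nu((1-\alpha)/2)$. For $z=e^{2\pi i\alpha}$ we get $\lambda_1(z)=2\nu_1$, and (\ref{integral}) gives
$$E(z)=2\nu_1(1-\nu_1)+2\nu_2(1-\nu_2)-2\nu(1-\nu).$$
At $\alpha=1/2$ we have $\nu_1=\nu_2=\nu'$. The eigenvalue $2\nu'$ is double, since $\Phi_0=0$ implies $M=-I$. This gives $\eta_2$. As $\alpha\to0$, we have $\nu_1\sim\sqrt T\alpha/2$ and $\nu-\nu_2\sim\frac\pi8\alpha^2\tan\pi\nu$. This gives $\kappa$. $\Box$

\begin{Corollary}
Every number in $(0,1)$ is the escape exponent, at some vertex, of LERW on the square lattice with conductances that take at most two values.
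\end{Corollary}
{\bf Proof.} The line gives the interval $[3/4,1)$, and the checkerboard gives $(0,3/4)$. $\Box$

\vskip 3mm

\no{\bf Remarks.} (i) Replacing $S$ by $g^{\sf T}Sg$, with $g\in{\rm SL}_2(\R)$, conjugates $M$. So all the exponents depend on the closed curve $\theta\mapsto\sigma+i\mu$ only up to orientation preserving isometries of the hyperbolic right half plane. For planar conductivities this symmetry goes back to Dykhne \cite{Dyk}. For the line, $T=\cosh^{-2}(d/2)$, where $d$ is the hyperbolic distance between the two sides. This is why a drift along the line and a jump of the conductance give the same family of exponents.

(ii) When the walk is not reversible, the event that a LERW passes through $0$ involves one incoming and one outgoing branch. Theorem \ref{arms} covers outgoing branches only, and we do not know the exponent of that event.

\begin{thebibliography}{99}
\bibitem{AO} J. Arista and N. O'Connell. Loop-erased walks and random matrices. {\it J. Stat. Phys.} 177, 2019.
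\bibitem{Bar} R. Z. Bariev. Effect of linear defects on the local magnetization of a plane Ising lattice. {\it Sov. Phys. JETP} 50, 1979.
\bibitem{BLV} C. Bene\v s, G. F. Lawler and F. Viklund. Scaling limit of the loop-erased random walk Green's function. {\it Probab. Theory Related Fields} 166, 2016.
\bibitem{BLLP} N. Berestycki, M. Lis, M. Liu and E. Peltola. Uniform spanning trees and random matrix statistics. arXiv:2512.20540.
\bibitem{Dyk} A. M. Dykhne. Anomalous plasma resistance in a strong magnetic field. {\it Sov. Phys. JETP} 32, 1971.
\bibitem{Fom} S. Fomin. Loop-erased walks and total positivity. {\it Trans. Amer. Math. Soc.} 353, 2001.
\bibitem{GK} F. R. Gantmacher and M. G. Krein. {\it Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}. AMS Chelsea, 2002.
\bibitem{IPT} F. Igl\'oi, I. Peschel and L. Turban. Inhomogeneous systems with unusual critical behaviour. {\it Adv. Phys.} 42, 1993.
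\bibitem{Karp} S. N. Karp. Sign variation, the Grassmannian, and total positivity. {\it J. Combin. Theory Ser. A} 145, 2017.
\bibitem{K1} R. Kenyon. The asymptotic determinant of the discrete Laplacian. {\it Acta Math.} 185, 2000.
\bibitem{K2} R. Kenyon. Long-range properties of spanning trees. {\it J. Math. Phys.} 41, 2000.
\bibitem{Law} G. F. Lawler. The probability that planar loop-erased random walk uses a given edge. {\it Electron. Commun. Probab.} 19, 2014.
\bibitem{LawLim} G. F. Lawler and V. Limic. {\it Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. {\it Ann. Probab.} 32, 2004.
\bibitem{Mas} R. Masson. The growth exponent for planar loop-erased random walk. {\it Electron. J. Probab.} 14, 2009.
\bibitem{OA} M. Oshikawa and I. Affleck. Boundary conformal field theory approach to the two-dimensional critical Ising model with a defect line. arXiv:cond-mat/9612187.
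\bibitem{Sch} O. Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. {\it Israel J. Math.} 118, 2000.
\bibitem{Sim} L. Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. {\it Ann. of Math.} 118, 1983.
\bibitem{Wil} D. B. Wilson. Generating random spanning trees more quickly than the cover time. {\it Proc. 28th ACM Symposium on Theory of Computing}, 1996.
\bibitem{YY} A. Yadin and A. Yehudayoff. Loop-erased random walk and Poisson kernel on planar graphs. {\it Ann. Probab.} 39, 2011.
\bibitem{Zhan} D. Zhan. Continuous LERW started from interior points. {\it Stochastic Process. Appl.} 120, 2010.
\end{thebibliography}

\end{document}
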